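\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\emax}{\epsilon_{\max}}
\newcommand{\emin}{\epsilon_{\min}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\gap}{gap}

\title{Joint Sequential Detection and Isolation:\\
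the Optimal Expected Sample Size up to a Vanishing Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Signals are to be detected and isolated sequentially in several, possibly
dependent, data streams, subject to four error constraints. Chaudhuri and
Fellouris determined the optimal expected sample size up to a factor $1+o(1)$.
For observations that are iid over time, it is determined here up to an
additive $o(1)$ term. The hypotheses may be composite, several alternatives may
be equally hard to exclude, and the error levels may vanish at different rates,
subject to one condition that cannot be weakened in general. Typically no test
attains this optimum under all distributions at once. The attainable vectors of
excess expected sample sizes are characterized, again up to $o(1)$, by an
explicit convex allocation problem, and tests that attain them are constructed.
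The tests of Chaudhuri and Fellouris are shown to have bounded excess, also under
temporal dependence, and in the iid case their joint test is strictly improved
under every distribution. Minimax constants are computed for anomalous Gaussian
means and for a Gaussian dependence structure.
\end{abstract}

\noindent\emph{MSC2020:} Primary 62L10; secondary 62J15, 60K05.\\
\emph{Keywords:} sequential multiple testing, detection and isolation,
third-order optimality, renewal theory.

\section{Introduction}

A sequential test lets the data decide how many observations are taken
\cite{Wald,TNB}. When several streams are monitored together, one may ask
whether any signal is present (detection) and where the signals are
(isolation). For independent streams, sequential multiple testing procedures
and their first-order optimality have been studied under many error metrics
\cite{DB,SF17,SF19,HB,Xing}. Chaudhuri and Fellouris \cite{CF} combined the two
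questions in a formulation with four error levels, and allowed the streams to be
dependent. Their main result \cite[Theorems 4.3--4.6]{CF} says that, under every
distribution, the ratio of the expected sample size of their test to the optimal
one tends to $1$ as the levels vanish.

Such a ratio leaves room for an unbounded number of wasted observations. We call
the difference between the two expected sample sizes the \emph{regret}. The
sharpest result on the regret in sequential multiple testing that we know of is
due to Liu and Song \cite{LS}. For independent iid streams with two simple
hypotheses each, they use the Bayesian theory of Lorden \cite{L67} to prove that
several known procedures have bounded regret. They also give a two-term
expansion of the optimum at level $\alpha$. When several alternatives are tied
for being the hardest to exclude, as is usual in multiple testing, its second
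term has order $|\log\alpha|^{1/2}$ and its remainder is
$O(|\log\alpha|^{1/4+\varepsilon})$.

Closely related results exist for other problems with finitely many iid laws.
Lorden \cite{L77} proved that matrix sequential probability ratio tests (SPRTs)
minimize expected sample sizes, or weighted averages of them, to within $o(1)$
among tests whose error probabilities do not exceed their own. There the
logarithms of the error probabilities are asymptotically equal; an extension to
logarithms of the same order is indicated in \cite{BT}. For a simple null and a
finite alternative, Fellouris and Tartakovsky \cite{FT} obtained bounded regret
under each alternative and $o(1)$-optimality for a weighted average over the
alternatives. The expected sample sizes of particular tests in the tied case are
expanded in \cite{DTV}, under a Cram\'er-type condition, and in \cite{FT}. As far
as we know, these works do not give the optimum at prescribed levels to within
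$o(1)$ when there are ties.

Our first goal is to find this optimum, for the problem of \cite{CF} and
observations that are iid over time (Theorem \ref{th:value}). Thus the relative
error $o(1)$ of \cite{CF} becomes an absolute error $o(1)$. So does the diverging
remainder of \cite{LS}, for familywise error rates, for false discovery and
non-discovery rates, and for a known number of signals. The constant term
contains an entropy. When $M$ alternatives are symmetrically tied, the optimal
log-likelihood threshold is \emph{lower} by $\log M$ than it would be against
only one of them.

Our second goal is to describe what one test can achieve under all distributions
together. The answer is the same, up to $o(1)$, as that of a finite-dimensional
convex problem in which each error budget is divided among the distributions
that compete for it (Theorem \ref{th:region}). This gives the minimax regret, a
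criterion for vanishing regret, and a test that improves on the one in \cite{CF}
under every distribution.

Our third goal is a non-asymptotic bound on the regret of the tests of \cite{CF}
that allows temporal dependence (Theorem \ref{th:bounded}). It extends the
bounded-regret property to dependent streams and composite hypotheses.

Our tests are matrix SPRTs \cite{Arm,L77}. Correcting their thresholds for the
overshoot, and reducing optimality to a one-sided stopping problem, are ideas of
Lorden \cite{L77}. We also use Lindeberg's replacement method, and the principle
that expansions for expectations of regular functions do not need Cram\'er's
condition \cite{GH}. What we add is a treatment of ties and near-ties that is
uniform in the thresholds, and a lower bound that extracts a division of the
error budgets from an arbitrary test.

Section \ref{sec:problem} states the problem, Section \ref{sec:tests} defines
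the tests, and Section \ref{sec:opt} contains the general theory. Sections
\ref{sec:anom} and \ref{sec:dep} treat anomalous sources and dependence
structures, and Section \ref{sec:concl} lists what remains open. The proofs are
in the appendices.

We write $[n]=\{1,\dots,n\}$, $x\vee y=\max\{x,y\}$ and $x^+=x\vee0$. The symbol
$|\cdot|$ denotes cardinality or Euclidean norm, and $0\log0=0\log(1/0)=0$. The
constant $C$ may change from line to line, but never depends on the error
levels, the thresholds or the test.

\section{Problem formulation}\label{sec:problem}

\subsection{Data and global distributions}
Let $X_n$ collect the observations of $K$ sources at time $n\ge1$, and let
$\cF_n=\sigma(X_1,\dots,X_n)$, with $\cF_0$ trivial. The law of $(X_n)$ belongs
to a finite family $\cP$ whose members are mutually absolutely continuous on
each $\cF_n$. We set
\[
Z_n(\P,\Q)=\log\frac{d\P}{d\Q}(\cF_n).
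\]
The sources need not be independent. As in \cite{CF}, a null and an alternative
hypothesis are attached to each member of a family $\cK$ of subsets of $[K]$,
called \emph{units}. The set $\cA(\P)$ of \emph{signals} consists of the units
whose alternative holds under $\P$. Prior information is a family $\Psi$ of
subsets of $\cK$ that contains every $\cA(\P)$, so our $\cP$ is the family
$\cP_\Psi$ of \cite{CF}. The global null is $\cH_0=\{\P:\cA(\P)=\emptyset\}$.

\subsection{Tests and errors}
Let $\mathbb D$ be a finite set of decisions, and let the non-constant map
$a:\cP\to\mathbb D$ give the correct one. A \emph{test} $(T,D)$ consists of a
stopping time $T\ge1$, almost surely finite under each $\P\in\cP$, and an
$\cF_T$-measurable decision $D\in\mathbb D$. We fix losses
$\ell_1,\dots,\ell_q:\cP\times\mathbb D\to[0,1]$ such that
$\sum_j\ell_j(\Q,A)=0$ if and only if $A=a(\Q)$. For levels
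$\epsilon\in(0,1)^q$, let
\[
\cC(\epsilon)=\bigl\{(T,D):\ \E_\Q[\ell_j(\Q,D)]\le\epsilon_j
\ \text{ for all }\Q\in\cP,\ j\in[q]\bigr\}.
\]

\subsection{Testing formulations}
\emph{Joint detection and isolation} \cite{CF} is the case $\mathbb D=\Psi$,
$a=\cA$, $\epsilon=(\alpha,\beta,\gamma,\delta)$, where $\ell_1,\dots,\ell_4$ are
the indicators of
\[
\begin{array}{ll}
\text{false alarm:} & \cA(\Q)=\emptyset,\ A\ne\emptyset,\\
\text{missed detection:} & \cA(\Q)\ne\emptyset,\ A=\emptyset,\\
\text{false positive:} & \cA(\Q)\ne\emptyset,\ A\setminus\cA(\Q)\ne\emptyset,\\
\text{false negative:} & A\ne\emptyset,\ \cA(\Q)\setminus A\ne\emptyset.
\end{array}
\]
\emph{Pure isolation} has $\emptyset\notin\Psi$ and keeps the last two losses.
\emph{Pure detection} keeps the first two and merges all non-empty sets into one
decision. \emph{Familywise error control} uses the indicators of
$A\setminus\cA(\Q)\ne\emptyset$ and $\cA(\Q)\setminus A\ne\emptyset$. False
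discovery and non-discovery rates are also covered, through the losses
$|A\setminus\cA(\Q)|/(|A|\vee1)$ and
$|\cA(\Q)\setminus A|/(|\cK\setminus A|\vee1)$.

\subsection{Goals}
We study the optimal expected sample size
\[
N_\P=\inf\{\E_\P[T]:(T,D)\in\cC(\epsilon)\}
\]
and the regret $\E_\P[T]-N_\P$. Let $\emax$ and $\emin$ be the largest and the
smallest level. Our asymptotic regime is
\begin{equation}\label{rate}
\emax\to0,\qquad \emax\,|\log\emin|\to0 .
\end{equation}
It permits unbounded ratios between the logarithms of the levels.

Let $\Alt(\P)=\{\Q:a(\Q)\ne a(\P)\}$. Arrays are indexed by the pairs $(\P,\Q)$
with $\Q\in\Alt(\P)$, and adding a number to an array adds it to every entry. The
basic array is
\[
b_{\P\Q}=0\vee\max_{j\in[q]}\log\frac{\ell_j(\Q,a(\P))}{\epsilon_j},
\]
which satisfies $|\log\emax|-C\le b_{\P\Q}\le|\log\emin|$. Every test in
$\cC(\epsilon)$ obeys
\begin{equation}\label{basic}
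\Q(D=a(\P))\le e^{-b_{\P\Q}},\qquad \P(D\ne a(\P))\le C\emax .
\end{equation}

\section{A family of tests}\label{sec:tests}

\subsection{The tests of Chaudhuri and Fellouris}\label{sec:CF}
We recall the versions in which all subsystems equal $[K]$, which are the ones
that \cite{CF} shows to be first-order optimal in general. Let
$\cG_e=\{\P:e\in\cA(\P)\}$ and $\cH_e=\{\P\notin\cH_0:e\notin\cA(\P)\}$. When
discussing these tests we assume that the families involved are non-empty. With
$L_n(\mathcal Q)$ the largest likelihood at time $n$ in a family $\mathcal Q$, put
\[
\Lambda_{e,\rm det}(n)=L_n(\cG_e)/L_n(\cH_0),\qquad
\Lambda_{e,\rm iso}(n)=L_n(\cG_e)/L_n(\cH_e).
\]
The joint test $\chi^*=(T^*,D^*)$ stops and declares $\emptyset$ once
$\log\Lambda_{e,\rm det}\le-h_2$ for all $e$. It stops and declares a non-empty
$A\in\Psi$ once $\log\Lambda_{e,\rm det}\ge h_1$ for some $e$,
$\log\Lambda_{e,\rm iso}\ge h_3$ for all $e\in A$, and
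$\log\Lambda_{e,\rm iso}\le-h_4$ for all $e\notin A$. By
\cite[Theorem 3.2]{CF}, it meets the four constraints when
\begin{equation}\label{CFthr}
h_1=\log\frac{n_\cG}{\alpha},\quad h_2=\log\frac{|\cH_0|}{\beta},\quad
h_3=\log\frac{n_\cG}{\gamma},\quad h_4=\log\frac{n_\cH}{\delta},
\end{equation}
where $n_\cG=|\cK|\max_e|\cG_e|$ and $n_\cH=|\cK|\max_e|\cH_e|$. The tests for
pure detection and pure isolation use only the detection and only the isolation
statistics, respectively. The familywise test has $h_1=h_3$ and $h_2=h_4$. For
all four tests we use the thresholds of \cite[Theorems 3.1 and 3.2]{CF}, each of
which is the logarithm of a constant divided by the corresponding level.

\subsection{Allocations of the error budgets}
An \emph{allocation} is an array $w$ with entries in $[0,1]$ such that
\begin{equation}\label{alloc}
\sum_{\P\in\Alt(\Q)}\ell_j(\Q,a(\P))\,e^{-b_{\P\Q}}\,w_{\P\Q}\le\epsilon_j
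\qquad\text{for all }\Q\in\cP,\ j\in[q].
\end{equation}
One should think of $e^{-b_{\P\Q}}w_{\P\Q}$ as the probability that $\Q$ is
mistaken for $\P$. The set $\cW$ of allocations depends on $\epsilon$. It is
compact and convex, and contains the constant array $1/|\cP|$. Hence
\[
w^\eta:=(1-\eta)w+\eta/|\cP|\in\cW\qquad\text{for }w\in\cW,\ \eta\in[0,1].
\]

\subsection{The proposed tests}
For an array of thresholds $c$, let
\[
\tau_\P(c)=\inf\{n\ge1:Z_n(\P,\Q)\ge c_{\P\Q}\ \text{ for all }\Q\in\Alt(\P)\}.
\]
The matrix SPRT $\chi(c)$ stops at $\min_\P\tau_\P(c)$ and declares $a(\P)$ for a
minimizing $\P$. Given $w\in\cW$ and correction factors
$\vartheta_{\P\Q}\in[0,1]$, to be chosen in Section \ref{sec:opt}, set
\begin{equation}\label{thr}
c^\eta_{\P\Q}=b_{\P\Q}+\log\frac{\vartheta_{\P\Q}+\eta}{w^\eta_{\P\Q}},
\qquad \eta\in(0,1].
\end{equation}
Call $\eta$ \emph{admissible} if, for all pairs,
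\begin{equation}\label{adm}
\E_\P\bigl[\exp\{c^\eta_{\P\Q}-Z_{\tau_\P(c^\eta)}(\P,\Q)\}\bigr]
\le\vartheta_{\P\Q}+\eta .
\end{equation}
The integrand lies in $[0,1]$, so $\eta=1$ is admissible. Let $\hat\eta$ be the
smallest admissible number of the form $1/k$, with $k\le1+|\log\emax|$ a positive
integer. The proposed test is
$\hat\chi_w=(\hat T_w,\hat D_w)=\chi(c^{\hat\eta})$.

\subsection{Error control}
\begin{theorem}\label{th:error}
Suppose that $\P(\tau_\P(c)<\infty)=1$ for all $\P$ and $c$. For all $\epsilon$,
all $w\in\cW$ and all correction factors, $\hat\chi_w\in\cC(\epsilon)$. Also
$\chi(b+\log|\cP|)\in\cC(\epsilon)$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:A}, where the finiteness is also shown to follow from
either assumption below.
\end{proof}

\section{Asymptotic optimality}\label{sec:opt}

\subsection{Distributional assumptions}
The non-asymptotic bound uses the following condition.
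\begin{itemize}
\item[(H)] There are $C_0<\infty$ and $\omega\in(0,1)$ such that, for all
$\P\ne\Q$ and $n,k\ge0$,
\[
\E_\P\bigl[e^{-(Z_{n+k}(\P,\Q)-Z_n(\P,\Q))/2}\mid\cF_n\bigr]\le C_0\,\omega^k .
\]
\end{itemize}
The results with an $o(1)$ remainder use a stronger one.
\begin{itemize}
\item[(I)] Under each $\P$ the vectors $X_1,X_2,\dots$ are iid. For
$\Q\in\Alt(\P)$, the variable $Z_1(\P,\Q)$ is non-arithmetic under $\P$ and
$\E_\P|Z_1(\P,\Q)|^3<\infty$.
\end{itemize}
Every finite family of iid non-singular Gaussian laws satisfies (I).

\begin{remark}
Since $e^{-Z_n/2}$ is a supermartingale, (H) holds if its left side is bounded by
a constant less than $1$ for a single $k$, uniformly in $n$. For iid data take
$k=1$; thus (I) implies (H). For irreducible finite Markov chains with distinct
transition matrices, take $k$ to be the number of states. For first-order
Gaussian vector autoregressions with distinct transition laws and non-singular
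innovations, take $k=2$. Indeed, if the innovation covariances differ, the
one-step Hellinger affinity is bounded away from $1$. Otherwise it equals
$\varphi(x)=e^{-|Bx+g|^2}$ at state $x$, with $(B,g)\ne0$, and the
Cauchy--Schwarz inequality bounds the two-step affinity by
$\E_\P[\varphi(X_{n+1})^2\mid\cF_n]^{1/2}$, which is bounded away from $1$.
\end{remark}

\subsection{Notations}\label{sec:notation}
Assume (I) and fix $\P$. Let $I_{\P\Q}=\E_\P[Z_1(\P,\Q)]>0$. By the renewal
theorem \cite[Chapter 2]{Wood}, the overshoot of $Z_n(\P,\Q)$ over a level
tending to infinity converges under $\P$, in law and in expectation, to a
positive variable $O_{\P\Q}$. Put
\[
\kappa_{\P\Q}=\E[O_{\P\Q}],\qquad \zeta_{\P\Q}=\E[e^{-O_{\P\Q}}]\in(0,1).
\]
Let the coordinates of $\xi\in\bR^d$ be an orthonormal basis of the span in
$L^2(\P)$ of the centered variables $1-Z_1(\P,\Q)/I_{\P\Q}$, $\Q\in\Alt(\P)$.
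Define vectors $v_\Q$ and a cubic polynomial $H$ by
\[
1-Z_1(\P,\Q)/I_{\P\Q}=v_\Q\cdot\xi,\qquad
H(z)=\E_\P\bigl[(\xi\cdot z)^3-3|\xi|^2\,\xi\cdot z\bigr].
\]
The $v_\Q$ are distinct. Indeed, $v_\Q=v_{\Q'}$ means
$Z_1(\P,\Q')=\lambda Z_1(\P,\Q)$ with $\lambda>0$. The strictly convex function
$x\mapsto\E_\P[e^{-xZ_1(\P,\Q)}]$ then equals $1$ at $0$, $1$ and $\lambda$, which
forces $\lambda=1$ and $\Q=\Q'$.

For thresholds $c$ with $\max_\Q c_{\P\Q}>0$, set
\[
m=\max_\Q\frac{c_{\P\Q}}{I_{\P\Q}},\qquad
u_\Q=\frac{c_{\P\Q}/I_{\P\Q}-m}{\sqrt m},\qquad
f_u(z)=\max_\Q\,(u_\Q+v_\Q\cdot z).
\]
Let $G$ be a standard Gaussian vector in $\bR^d$, let $J$ be the almost surely
unique index attaining $f_u(G)$, and let $\pi_{\P\Q}(c)$ be the probability that
$J=\Q$. This approximates the probability that $\Q$ is the last alternative to be
excluded. Finally, define
\begin{equation}\label{Phi}
\begin{split}
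\Phi_\P(c)={}&m+\sqrt m\,\E[f_u(G)]
+\tfrac12\E\bigl[f_u(G)\,v_J\cdot G-|v_J|^2\bigr]\\
&+\tfrac16\E[f_u(G)H(G)]
+\sum_{\Q\in\Alt(\P)}\pi_{\P\Q}(c)\frac{\kappa_{\P\Q}}{I_{\P\Q}} .
\end{split}
\end{equation}
The last three terms are bounded. We write $\pi_{\P\Q}$ for $\pi_{\P\Q}(b)$, and
from now on the correction factors in \eqref{thr} are
$\vartheta_{\P\Q}=\pi_{\P\Q}\zeta_{\P\Q}$.

\subsection{Upper bound on the regret}
\begin{theorem}\label{th:bounded}
Suppose that {\rm(H)} holds. For all $\epsilon$, $\P$ and $h\ge0$,
\[
\E_\P[\tau_\P(b+h)]\le N_\P+C\bigl(1+h+\emax\max_\Q b_{\P\Q}\bigr).
\]
Consequently each of the four tests of Subsection \ref{sec:CF}, in its own class,
has regret at most $C(1+\emax\max_\Q b_{\P\Q})$ under $\P$. The same holds for
$\chi(b+\log|\cP|)$ in any class $\cC(\epsilon)$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:A}.
\end{proof}

The regret is therefore bounded whenever $\emax|\log\emin|$ is. If $N_\P$ has the
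order of $\max_\Q b_{\P\Q}$, as it does under the assumptions of \cite{CF}, the
bound also gives first-order optimality at arbitrary rates, with relative error
$O(1/N_\P+\emax)$.

\subsection{Optimality up to a vanishing term}
Our main results are the next two theorems. The first gives the optimum under a
single distribution.

\begin{theorem}\label{th:value}
Suppose that {\rm(I)} and \eqref{rate} hold. For every $\P\in\cP$,
\begin{equation}\label{value}
N_\P=\Phi_\P(b)+\sum_{\Q\in\Alt(\P)}\frac{\pi_{\P\Q}}{I_{\P\Q}}
\log\bigl(\pi_{\P\Q}\,\zeta_{\P\Q}\bigr)+o(1).
\end{equation}
\end{theorem}
\begin{proof}
See Appendix \ref{app:C}.
\end{proof}

The leading term $m=\max_\Q b_{\P\Q}/I_{\P\Q}$ is the approximation of \cite{CF}.
If one alternative $\Q$ attains this maximum and the other ratios stay below a
fixed fraction of it, \eqref{value} reduces to the classical expression
$(b_{\P\Q}+\kappa_{\P\Q}+\log\zeta_{\P\Q})/I_{\P\Q}$ for the SPRT. With ties, the
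term of order $\sqrt m$ is of the kind found in \cite{DTV,FT,LS}. The formula also
covers the transition between the two cases, and it allows the log-likelihood
ratios to have a singular covariance matrix.

To treat all distributions together, define for $w\in\cW$
\begin{equation}\label{R}
R_\P(w)=\sum_{\Q\in\Alt(\P)}\frac{\pi_{\P\Q}}{I_{\P\Q}}\log\frac1{w_{\P\Q}}
\in[0,\infty].
\end{equation}

\begin{theorem}\label{th:region}
Suppose that {\rm(I)} and \eqref{rate} hold.
\begin{enumerate}
\item[(i)] For every $w\in\cW$, the test $\hat\chi_w\in\cC(\epsilon)$ satisfies
\[
\E_\P[\hat T_w]-N_\P\le R_\P(w)+o(1)\qquad\text{for all }\P\in\cP.
\]
\item[(ii)] For every $(T,D)\in\cC(\epsilon)$ there is a $w\in\cW$ such that
\[
\E_\P[T]-N_\P\ge R_\P(w)-o(1)\qquad\text{for all }\P\in\cP.
\]
\end{enumerate}
The $o(1)$ terms are uniform in the allocation and in the test.
\end{theorem}
\begin{proof}
See Appendix \ref{app:C}.
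\end{proof}

Thus every test in the class is matched or beaten, up to $o(1)$ and under all
distributions at once, by some $\hat\chi_w$.

\begin{remark}\label{rem:delete}
Pairs with $\pi_{\P\Q}\to0$ may be deleted from \eqref{R}. In (ii) this is because
their terms are non-negative. In (i), use the allocation $w^s$, where $s$ is the
largest $\pi_{\P\Q}$ among the deleted pairs. Their terms are then
$O(s\log(|\cP|/s))$, and the other terms increase by at most $O(s)$.
\end{remark}

\begin{corollary}\label{cor:minimax}
Suppose that {\rm(I)} and \eqref{rate} hold. Then
\[
\inf_{(T,D)\in\cC(\epsilon)}\max_\P\,(\E_\P[T]-N_\P)
=\min_{w\in\cW}\max_\P R_\P(w)+o(1).
\]
If, in addition, every $\pi_{\P\Q}$ converges, then there are tests whose regret
vanishes under all distributions if and only if, for all $\Q$ and $j$,
\[
\limsup\ \frac1{\epsilon_j}\sum_{\P:\,\lim\pi_{\P\Q}>0}
\ell_j(\Q,a(\P))\,e^{-b_{\P\Q}}\le1 .
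\]
\end{corollary}
\begin{proof}
The first claim is immediate from Theorem \ref{th:region}. If all regrets vanish,
the allocation in part (ii) tends to $1$ on the pairs with $\lim\pi_{\P\Q}>0$, and
\eqref{alloc} gives the condition. Conversely, the condition provides an
allocation equal to $1-o(1)$ on these pairs and to $0$ elsewhere, and Remark
\ref{rem:delete} applies.
\end{proof}

We next evaluate the regret of the joint test of \cite{CF}. Let
$c^*_{\P\Q}=\max\{h_j:\ell_j(\Q,\cA(\P))=1\}$, with $h_j$ as in \eqref{CFthr}.

\begin{theorem}\label{th:CF}
Consider joint detection and isolation under {\rm(I)} and \eqref{rate}. The array
$w^*_{\P\Q}=\exp(b_{\P\Q}-c^*_{\P\Q})$ is an allocation, and for every $\P$,
\[
\E_\P[T^*]-N_\P=R_\P(w^*)+\sum_{\Q\in\Alt(\P)}\frac{\pi_{\P\Q}}{I_{\P\Q}}
\log\frac1{\pi_{\P\Q}\zeta_{\P\Q}}+o(1).
\]
In particular, $\liminf\,(\E_\P[T^*]-\E_\P[\hat T_{w^*}])>0$ for every $\P$.
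\end{theorem}
\begin{proof}
See Appendix \ref{app:C}.
\end{proof}

\begin{remark}\label{rem:sharp}
The second condition in \eqref{rate} cannot be weakened in general. Already for
two simple Gaussian hypotheses it is necessary for \eqref{value} to hold under
both. This is proved in Appendix \ref{app:C}.
\end{remark}

\begin{remark}
If each pair $(\P,\Q)$ has its own error constraint, no budget is shared and the
regret can vanish, in agreement with \cite{L77}. The summary of Lorden's work in
\cite[Theorem 1(ii)]{BT} asserts the same when only the probabilities
$\Q(D\ne a(\Q))$ are constrained. Corollary \ref{cor:minimax} shows that this fails
for the three Gaussian means $-\mu,0,\mu$ with levels of the same order, because
the outer two compete for one budget. For such classes it is a weighted average
of the expected sample sizes that can be minimized to within $o(1)$.
\end{remark}

\section{Detection and isolation of anomalous sources}\label{sec:anom}

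Let the units be the $K\ge2$ sources, with no prior information. Let the $X_n$ be
iid Gaussian with unit variances and a known common correlation
$\rho\in[0,1/2)$. A signal has mean $\mu\ne0$, and every other source has mean
$0$. Let $\P_0$ be the global null, and put
\[
s=\frac{1+(K-1)\rho}{1+(K-2)\rho},\qquad I=\frac{\mu^2}{2s(1-\rho)} .
\]
Let $\kappa,\zeta$ be the overshoot constants of a random walk with $N(I,2I)$
increments, and let $m_1,m_2$ be the first two moments of the maximum of $K$
independent standard Gaussian variables.

\begin{corollary}\label{cor:anom}
Consider joint detection and isolation in this model, under \eqref{rate}.
\begin{enumerate}
\item[(i)] The optimum under the global null satisfies
\[
I\,N_{\P_0}=|\log\beta|+m_1\sqrt{2s|\log\beta|}+s(m_2-1)+\kappa
+\log(\zeta/K)+o(1).
\]
\item[(ii)] Let $\rho=0$ and let all levels be equal. Then the formula in (i) holds
for every $\P$. For $0\le k\le K$, put
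\[
r_k=\frac{k\log(K-k+1)+(K-k)\log(k+1)}{K\,I}.
\]
Every test has regret at least $r_k-o(1)$ under some distribution with $k$
signals. There is one test whose regret is at most $r_k+o(1)$ for every $k$ and
every distribution with $k$ signals.
\item[(iii)] Part (ii) also holds for familywise error control with
$\gamma=\delta$, with $\beta$ replaced by $\delta$ in the formula. In that class,
the Intersection rule \cite{DB}, which stops when the log-likelihood ratio of
every source is at least $\log(K/\delta)$ in absolute value, has regret
$I^{-1}\log(K^2/\zeta)+o(1)$ under every $\P$.
\end{enumerate}
\end{corollary}
\begin{proof}
See Appendix \ref{app:D}.
\end{proof}

Since $r_k>0$ for $0<k<K$, the order $O(1)$ in \cite{LS} and in Theorem
\ref{th:bounded} cannot be improved by any test. The constant can be improved,
as $r_k\le I^{-1}\log(1+K/2)$ by concavity. For $K=10$ and $\mu=1/2$, the limiting
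minimax regret is $8\log6\approx14.3$ observations per source, whereas the
limiting regret of the Intersection rule in (iii) exceeds
$8\log100\approx36.8$.

\section{Detection and isolation of a dependence structure}\label{sec:dep}

Now let the units be the pairs of sources, and let the $X_n$ be iid Gaussian with
standard marginals. Each correlation is $0$ or $\pm\rho$, where $0<\rho<1$, and the
dependent pairs are known to be disjoint (the family $\Psi_{dis}$ of \cite{CF}).
Let $\P_0$ be the law with independent sources. For a law $\Q$ with one dependent
pair, write $\zeta_0=\zeta_{\P_0\Q}$ and
\[
I_0=I_{\P_0\Q}=\tfrac12\log(1-\rho^2)+\rho^2/(1-\rho^2).
\]

\begin{corollary}\label{cor:dep}
Consider joint detection and isolation in this model, under \eqref{rate}.
\begin{enumerate}
\item[(i)] The regret of $\chi^*$ under $\P_0$ tends to
$I_0^{-1}\log(K(K-1)/\zeta_0)$, and that of $\hat\chi_{w^*}$ tends to $0$.
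\item[(ii)] If $|\log\alpha|/(|\log\gamma|\vee|\log\delta|)\to\infty$, the minimax
regret tends to the unique root $r>0$ of
\[
\sum_{1\le k\le K/2}\frac{K!}{k!\,(K-2k)!}\,(1-\rho^2)^{kr/2}=1 .
\]
\end{enumerate}
\end{corollary}
\begin{proof}
See Appendix \ref{app:D}.
\end{proof}

In (ii) only the false alarm budget is contested. The trade-off is then of the
kind studied for pure detection in \cite{FT}.

\section{Conclusion}\label{sec:concl}

For data that are iid over time, we have determined up to $o(1)$ the optimal
expected sample size for joint detection and isolation, and the price of using
one test for all distributions.

The gain in precision has costs. The first-order theory of \cite{CF} needs neither
(I) nor \eqref{rate}, and under temporal dependence we prove only bounded regret.
The constant term remains open for dependent observations and for arithmetic
log-likelihood ratios. Our tests use the likelihoods of all members of $\cP$, and
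we have not analyzed the low-complexity tests of \cite{CF} in general. Finally,
error metrics that tolerate a few mistakes, for which bounded regret is studied
in \cite{LS}, admit several correct decisions and are not covered here.

\appendix

\section{Proofs regarding error control and bounded regret}\label{app:A}

In the appendices we usually fix $\P$, enumerate
$\Alt(\P)=\{\Q_1,\dots,\Q_M\}$, and drop $\P$ from the notation. Thus we write
$\E$, $Z^i_n$, $b_i$, $I_i$, $\pi_i$, $\tau(c)$, $\Phi(c)$, and so on. We use Wald's
likelihood ratio identity: for a $\P$-almost surely finite stopping time $T$ and
$\Gamma\in\cF_T$,
\begin{equation}\label{wald}
\E[e^{-Z^i_T};\Gamma]=\Q_i(\Gamma\cap\{T<\infty\}).
\end{equation}

\subsection{An important lemma}
For $c\in\bR^M$, let $T[c]=\inf\{n\ge T:Z^i_n\ge c_i\text{ for all }i\}$. If
$T\ge1$, then $\tau(c)\le T[c]$.

\begin{lemma}\label{lem:rec}
Suppose that {\rm(H)} holds. Let $T$ be a finite stopping time and
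$Y=\max_i(c_i-Z^i_T)^+$. Then
\begin{equation}\label{rec1}
\E[T[c]-T\mid\cF_T]\le C(1+Y).
\end{equation}
Moreover, for $B\in\cF_T$ and $x\ge0$,
\begin{equation}\label{rec2}
\E[T[c]-T;B]\le C\bigl\{(1+x+\max_ic_i^+)\P(B)+e^{-x}\bigr\}.
\end{equation}
In particular, $\E[\tau(c)]<\infty$.
\end{lemma}
\begin{proof}
Condition (H) extends to $T$ by splitting over its values. By Markov's
inequality,
\[
\P(T[c]-T>k\mid\cF_T)\le\sum_i\P(Z^i_{T+k}-Z^i_T<Y\mid\cF_T)
\le MC_0e^{Y/2}\omega^k .
\]
Summing the minimum of this bound and $1$ over $k$ gives \eqref{rec1}. Next,
$Y\le\max_ic_i^++x+\sum_ie^{-Z^i_T-x}$, and $\E[e^{-Z^i_T}]\le1$ by \eqref{wald}.
This gives \eqref{rec2}. For the last claim take $T=1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:error}}
For the test $\chi(c)$,
\[
\E_\Q[\ell_j(\Q,D)]\le\sum_{\P\in\Alt(\Q)}\ell_j(\Q,a(\P))\,\Q(\tau_\P(c)<\infty).
\]
If $c=c^{\hat\eta}$, then \eqref{wald} and \eqref{adm} bound the last probability
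by $e^{-b_{\P\Q}}w^{\hat\eta}_{\P\Q}$. If $c=b+\log|\cP|$, then \eqref{wald} bounds
it by $e^{-b_{\P\Q}}/|\cP|$. In both cases \eqref{alloc} completes the proof. \qed

\subsection{Proof of Theorem \ref{th:bounded}}\label{app:bounded}
Let $(T,D)\in\cC(\epsilon)$, $c=b+h$ and $\Gamma=\{D=a(\P)\}$. Since
$Y\le h+\sum_ie^{b_i-Z^i_T}$, relations \eqref{wald} and \eqref{basic} give
\[
\E[Y;\Gamma]\le h+\sum_ie^{b_i}\Q_i(\Gamma)\le h+M .
\]
Apply \eqref{rec1} on $\Gamma$, and \eqref{rec2} with $x=0$ on $\Gamma^c$, whose
probability is at most $C\emax$. We obtain
\[
\E[\tau(c)]\le\E[T[c]]\le\E[T]+C(1+h+\emax\max_ib_i).
\]
Taking the infimum over the tests proves the first claim.

For the second claim, it suffices to show that each test stops by time
$\tau_\P(b+h)$ for some constant $h$. This is clear for $\chi(b+\log|\cP|)$. For
$\chi^*$ we repeat the observation in \cite[Appendix C]{CF}. Let $n=\tau_\P(c^*)$.
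If $\P\in\cH_0$, then $\log\Lambda_{e,\rm det}(n)\le-h_2$ for all $e$. If
$\P\notin\cH_0$, then $\P\in\cG_e$ for $e\in\cA(\P)$, which gives
$\log\Lambda_{e,\rm det}(n)\ge h_1$ and $\log\Lambda_{e,\rm iso}(n)\ge h_3$. Also
$\P\in\cH_e$ for $e\notin\cA(\P)$, which gives
$\log\Lambda_{e,\rm iso}(n)\le-h_4$. Hence $T^*\le\tau_\P(c^*)$, and $c^*\le b+C$.
The same inequalities apply to the other three tests, after omitting the unused
statistics or identifying the equal thresholds. \qed

\section{Proofs regarding the boundary crossing problem}\label{app:B}

Throughout this appendix (I) holds, $\tau=\tau(c)$, and $m,u,f_u$ are as in
Subsection \ref{sec:notation}.

\begin{proposition}\label{prop:cross}
As $m\to\infty$, uniformly in $c\in\bR^M$:
\begin{enumerate}
\item[(i)] $\E[e^{c_i-Z^i_\tau}]=\pi_i(c)\zeta_i+o(1)$ for each $i$;
\item[(ii)] $\E[\tau]=\Phi(c)+o(1)$;
\item[(iii)] if $|c'-c|=O(\log m)$, then $\pi_i(c')=\pi_i(c)+o(1)$ and
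\[
\Phi(c')=\Phi(c)+\sum_i\pi_i(c)\,(c'_i-c_i)/I_i+o(1).
\]
\end{enumerate}
\end{proposition}

\subsection{Preliminaries}
The set $\{u\in[-\infty,0]^M:\max_iu_i=0\}$ is compact. To obtain uniformity, it
therefore suffices to argue along sequences with $m\to\infty$ and
$u\to u^\infty$, and we do so. Write $f_\infty=f_{u^\infty}$ and
$\bar v=\max_i|v_i|$. The functions $f_u$ are convex and $\bar v$-Lipschitz, vanish
at $0$, and converge to $f_\infty$ locally uniformly. Since the $v_i$ are distinct,
the maximizer in $f_\infty(G)$ is almost surely unique. By dominated convergence,
$\pi_i(c)$ and the three bounded terms in \eqref{Phi} converge to their values at
$u^\infty$.

Let $\xi_n$ be the copy of $\xi$ computed from $X_n$. Put
$S_n=\xi_1+\dots+\xi_n$, $t_i=c_i/I_i$, and
\[
f(y)=\max_i\,(t_i+v_i\cdot y)=m+\sqrt m\,f_u(y/\sqrt m).
\]
Then
\begin{equation}\label{tau}
(Z^i_n-c_i)/I_i=n-t_i-v_i\cdot S_n,\qquad \tau=\inf\{n:n\ge f(S_n)\}.
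\end{equation}
Let $J(y)$ be the smallest index attaining $f(y)$. Let $\gap(y)$ be the distance
from $y$ to the union of the hyperplanes
$\{z:t_i+v_i\cdot z=t_j+v_j\cdot z\}$, $i\ne j$, with $\gap=\infty$ if $M=1$. On the
open ball of radius $\gap(y)$ around $y$, the index $J$ is constant and $f$ is
affine. Hence
\begin{equation}\label{affine}
0\le f(y+x)-f(y)-v_{J(y)}\cdot x\le2\bar v|x|\,\one\{|x|\ge\gap(y)\}.
\end{equation}
The Berry--Esseen theorem, applied in the normal direction of each hyperplane,
gives
\begin{equation}\label{conc}
\sup_y\P(\gap(y+S_n)\le x)\le C(1+x)/\sqrt n,\qquad n\ge1,\ x\ge0.
\end{equation}
For a centered vector $V$ with finite variance, let $g_V(y)=\E[f(y+V)]-f(y)$. By
\eqref{affine} and \eqref{conc},
\begin{equation}\label{g}
0\le g_V(y)\le2\bar v\,\E[|V|;|V|\ge\gap(y)],\qquad
\sup_y\E[g_V(y+S_n)]\le C/\sqrt n ,
\end{equation}
where $C$ may depend on the law of $V$.

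\subsection{Some important lemmas}
The first lemma shows that only one boundary matters at the time of stopping.

\begin{lemma}\label{lem:over}
We have $\gap(S_\tau)\to\infty$ in probability. For bounded continuous $\psi$ on
$[0,\infty)$,
\begin{equation}\label{joint}
\E[\psi(Z^i_\tau-c_i);J(S_\tau)=i]=\pi_i(c)\,\E[\psi(O_i)]+o(1).
\end{equation}
Moreover, $\E[\tau-f(S_\tau)]=\sum_i\pi_i(c)\kappa_i/I_i+o(1)$.
\end{lemma}
\begin{proof}
Let $n_0=\lfloor m-m^{2/3}\rfloor$ and $n_1=\lceil m+m^{2/3}\rceil$. By Kolmogorov's
inequality and \eqref{conc}, with probability tending to $1$,
\[
\max_{n\le n_1}|S_n|\le m^{3/5},\qquad
\max_{n_0\le n\le n_1}|S_n-S_{n_0}|\le m^{2/5},\qquad
\gap(S_{n_0})\ge2m^{2/5}.
\]
On this event $|f(S_n)-m|\le\bar vm^{3/5}$ for $n\le n_1$, so $n_0<\tau\le n_1$ for
large $m$. Also $\gap(S_n)\ge m^{2/5}$ and $J(S_n)=J(S_{n_0})$ for
$n_0\le n\le n_1$. Thus, with $i=J(S_{n_0})$, the time $\tau$ is the first passage
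of $Z^i$ over $c_i$ after $n_0$. The distance to be covered is
\[
c_i-Z^i_{n_0}=I_i\,(f(S_{n_0})-n_0)\ge I_im^{2/3}/2 .
\]
Apply the renewal theorem to this first passage, conditionally on $\cF_{n_0}$.
Since $\P(J(S_{n_0})=i)=\pi_i(c)+o(1)$ by the central limit theorem, we obtain
\eqref{joint}.

Let $Y_n=f(S_n)-n=\max_i(c_i-Z^i_n)/I_i$. The last claim follows from
\eqref{joint} once $Y_\tau$ is shown to be uniformly integrable. If $Y_n$ and
$Y_{n+k}$ both lie in $(j,j+1]$, then $Z^i_{n+k}-Z^i_n<I_i$ for some $i$. By (H),
this has conditional probability at most $C\omega^k$ given $\cF_n$. Starting from
the first visit, we see that the expected number of visits of $(Y_n)$ to
$(j,j+1]$ is at most $C$. Since $Y_{\tau-1}>0$ and
$|Y_{n+1}-Y_n|\le1+\bar v|\xi_{n+1}|$,
\[
\P(-Y_\tau>x)\le\sum_{n\ge0}\P(Y_n>0,\ 1+\bar v|\xi_{n+1}|>Y_n+x)
\le C\sum_{j\ge0}\P(1+\bar v|\xi|>j+x).
\]
The right side does not depend on $c$ and is integrable over $x\ge0$.
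\end{proof}

The second lemma is an Edgeworth expansion for $f$ at a fixed time.

\begin{lemma}\label{lem:edge}
For $n=\lceil m\rceil$,
\[
\E[f(S_n)]=m+\sqrt m\,\E[f_u(G)]+\tfrac16\E[f_u(G)H(G)]+o(1).
\]
\end{lemma}
\begin{proof}
Let $F_k(y)=\E[f(y+\sqrt kG)]$. Let $\xi$ and a standard Gaussian vector $G'$ be
independent of everything else. With $l=n-k-1$, replacing the summands one at a
time gives
\[
\E[f(S_n)]-\E[f(\sqrt nG)]=\sum_{k=0}^{n-1}\delta_k,\qquad
\delta_k=\E[F_k(S_l+\xi)-F_k(S_l+G')].
\]
By \eqref{g}, $|\delta_0|\le C/\sqrt n$. For $k\ge1$, the first two moments of $\xi$
and $G'$ agree, so Taylor's formula yields
\begin{equation}\label{taylor}
\delta_k=\frac12\int_0^1(1-\theta)^2\,
\E\Bigl[\nabla^3F_k(S_l+\theta\xi)[\xi^{\otimes3}]
-\nabla^3F_k(S_l+\theta G')[(G')^{\otimes3}]\Bigr]d\theta .
\end{equation}
Let $\phi$ be the standard Gaussian density and
$\mathrm{He}_3=-\nabla^3\phi/\phi$. Then
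\[
\nabla^3F_k(y)=k^{-3/2}\,\E[f(y+\sqrt kG)\,\mathrm{He}_3(G)],
\]
and $\mathrm{He}_3(G)$ is orthogonal to affine functions of $G$. By \eqref{affine},
\[
|\nabla^3F_k(y)|\le Ck^{-1}\,\E\bigl[1+|G|^4;\ \sqrt k|G|\ge\gap(y)\bigr].
\]
Together with \eqref{conc}, this gives
\[
\sup_y\E|\nabla^3F_k(y+S_l)|\le Ck^{-1}\sqrt{k/(k\vee l)}\le C/\sqrt{kn}.
\]
Therefore $n|\delta_{\lfloor sn\rfloor}|\le C/\sqrt s$ for all $s\in(0,1)$.

Now fix $s\in(0,1)$ and let $k=\lfloor sn\rfloor$. With
$\bar F_{u,s}(z)=\E[f_u(z+\sqrt sG)]$, we have
\[
m\,\nabla^3F_k(\sqrt m\,z)=\nabla^3\bar F_{u,k/m}(z)\to\nabla^3\bar F_{u^\infty,s}(z),
\]
boundedly and locally uniformly in $z$. Also $S_l/\sqrt m$ converges in law to
$\sqrt{1-s}\,G$, and the third moments of $G'$ vanish. Dominated convergence in
\eqref{taylor} gives
\[
n\delta_k\to\tfrac16\E\bigl[\nabla^3\bar F_{u^\infty,s}(\sqrt{1-s}\,G)[\xi^{\otimes3}]\bigr]
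=\tfrac16\E\bigl[\nabla^3\bar F_{u^\infty,1}(0)[\xi^{\otimes3}]\bigr]
=\tfrac16\E[f_\infty(G)H(G)].
\]
By dominated convergence again,
$\sum_k\delta_k=\int_0^1n\delta_{\lfloor sn\rfloor}\,ds$ has the same limit. Finally,
$\E[f(\sqrt nG)]=m+\sqrt m\,\E[f_u(G)]+O(m^{-1/2})$.
\end{proof}

The third lemma passes from the fixed time to the stopping time.

\begin{lemma}\label{lem:curv}
We have
\[
\E[f(S_\tau)]-\E[f(S_{\lceil m\rceil})]
=\tfrac12\E\bigl[f_u(G)\,v_J\cdot G-|v_J|^2\bigr]+o(1).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: smoothing and optional stopping.}
Choose $\theta_0>0$ such that $|\E e^{\mathrm i\theta\cdot\xi}|\le e^{-|\theta|^2/4}$
for $|\theta|\le\theta_0$. Let $U$ be an independent symmetric vector with finite
variance whose characteristic function vanishes for $|\theta|>\theta_0$. For
instance, its coordinates may be independent with density proportional to
$(\sin(\lambda x)/x)^4$, for small $\lambda>0$. Put
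\[
\tilde f=f+g_U,\qquad
\tilde g(y)=\E[\tilde f(y+\xi)]-\tilde f(y)=\E[g_\xi(y+U)].
\]
By \eqref{g}, both $g_U$ and $\tilde g$ are non-negative and bounded, and tend to
$0$ as $\gap(y)\to\infty$, uniformly in $c$. Moreover,
\begin{equation}\label{gt}
\sup_y\E[\tilde g(y+S_n)]\le C/\sqrt n,\qquad
\E[\tilde g(S_n)|S_n|^2]\le C\sqrt n .
\end{equation}
For the second bound, split $S_n$ into two independent halves $S'+S''$ and use
$|S_n|^2\le2|S'|^2+2|S''|^2$. In each of the two terms, apply the first bound to
the other half. The case $n\le1$ is trivial.

By Lemma \ref{lem:over} and \eqref{g}, replacing $f$ by $\tilde f$ changes the left
side of the lemma by $o(1)$. The martingale
$\tilde f(S_n)-\sum_{k<n}\tilde g(S_k)$ has increments of bounded conditional
absolute mean, and $\E[\tau]<\infty$. So the left side equals
\[
\sum_{n\ge0}\E\bigl[\tilde g(S_n)\,(\one\{n<\tau\}-\one\{n<m\})\bigr]+o(1).
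\]
Replacing $\{n<\tau\}$ by the larger event $\{n<f(S_n)\}$ adds
\[
\sum_{k\ge1}\E[\tilde g(S_{\tau+k});\ \tau+k<f(S_{\tau+k})].
\]
The event in the $k$th term requires $Z^i_{\tau+k}<Z^i_\tau$ for some $i$, so this
term is at most $C\omega^k$. It also tends to $0$, since
$\gap(S_{\tau+k})\to\infty$ in probability. Hence the added sum is $o(1)$.

Define $s_n=(n-m)/\sqrt m$ and the finite measures
$\nu_n(B)=\sqrt m\,\E[\tilde g(S_n);S_n/\sqrt m\in B]$. We have shown that the left
side of the lemma equals
\begin{equation}\label{riemann}
\frac1{\sqrt m}\sum_{n\ge0}A_n+o(1),\qquad
A_n=\int\bigl(\one\{s_n<f_u(z)\}-\one\{s_n<0\}\bigr)\,\nu_n(dz).
\end{equation}

\emph{Step 2: domination.}
By \eqref{gt}, $\nu_n(\bR^d)\le C\sqrt{m/n}$ and
$\int|z|^2d\nu_n\le C\sqrt{n/m}\le C(1+|s_n|)^{1/2}$. The integrand of $A_n$
vanishes unless $\bar v|z|\ge|s_n|$. Using the first bound when $|s_n|\le1$, and
Markov's inequality with the second otherwise, we get
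$|A_n|\le C(1+|s_n|)^{-3/2}$.

\emph{Step 3: the limit of $\nu_n$ when $n/m\to1$.}
Let $p_n$ be the density of $(S_n+U)/\sqrt m$. Its characteristic function is
bounded in modulus by $e^{-n|\theta|^2/(4m)}$ and converges pointwise to
$e^{-|\theta|^2/2}$. By Fourier inversion, $p_n\to\phi$ uniformly. Let
$\psi\in C_c^\infty(\bR^d)$. By \eqref{g},
$\E[|U|\,g_\xi(S_n+U)]\le C/\sqrt n$, and so
\[
\int\psi\,d\nu_n
=\sqrt m\,\E\Bigl[g_\xi(S_n+U)\,\psi\Bigl(\frac{S_n+U}{\sqrt m}\Bigr)\Bigr]+o(1)
=\int\psi\,p_n\,d\lambda_m+o(1),
\]
where $\lambda_m$ is the non-negative measure with density
\[
\sqrt m\,g_\xi(\sqrt m\,z)=m\bigl(\E[f_u(z+\xi/\sqrt m)]-f_u(z)\bigr).
\]
The function $\Xi(x)=\int\psi(z)f_u(z+x)\,dz$ has third derivatives bounded
uniformly in $u$, because $f_u$ is $\bar v$-Lipschitz. By Taylor's formula, with
$\Delta$ the Laplacian,
\[
\int\psi\,d\lambda_m=m\bigl(\E[\Xi(\xi/\sqrt m)]-\Xi(0)\bigr)
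\to\frac12\int f_\infty\,\Delta\psi\,dz .
\]
Being non-negative, the $\lambda_m$ thus converge vaguely to the measure
$\frac12\Delta f_\infty$. Hence $\nu_n\to\nu:=\frac12\phi\,\Delta f_\infty$ vaguely.
By the moment bounds of Step 2, the convergence is weak and
$\int(1+|z|^2)\,d\nu<\infty$.

\emph{Step 4: conclusion.}
Take $n=\lfloor m+s\sqrt m\rfloor$. By Step 3, for all but countably many
$s\in\bR$,
\[
A_n\to\int(\one\{s<f_\infty\}-\one\{s<0\})\,d\nu .
\]
By Step 2, dominated convergence and Fubini's theorem, \eqref{riemann} converges
to $\int f_\infty\,d\nu$. The identity
$\int\psi\,d(\Delta f_\infty)=-\int\nabla\psi\cdot\nabla f_\infty\,dz$ extends from
$\psi\in C_c^\infty$ to $\psi=f_\infty\phi$ by mollification and truncation.
Therefore
\[
\int f_\infty\,d\nu
=\tfrac12\E\bigl[f_\infty(G)\,G\cdot\nabla f_\infty(G)-|\nabla f_\infty(G)|^2\bigr].
\]
Since $\nabla f_u(G)=v_J$, this is the limit of the right side of the lemma.
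\end{proof}

\subsection{Proof of Proposition \ref{prop:cross}}
(i) On $\{J(S_\tau)\ne i\}$, relation \eqref{tau} gives
\[
(Z^i_\tau-c_i)/I_i\ge f(S_\tau)-t_i-v_i\cdot S_\tau
\ge\gap(S_\tau)\min_{j\ne i}|v_j-v_i| .
\]
So this event contributes $o(1)$. On its complement, use \eqref{joint} with
$\psi(x)=e^{-x}$.

(ii) Add the last claim of Lemma \ref{lem:over} to Lemmas \ref{lem:edge} and
\ref{lem:curv}.

(iii) The vectors $u$ for $c$ and for $c'$ have the same limit. So the
probabilities $\pi_i$ and the bounded terms in \eqref{Phi} change by $o(1)$. The
first two terms of \eqref{Phi} add up to $\E[\max_i(t_i+\sqrt m\,v_i\cdot G)]$.
Changing $\sqrt m$ to its value at $c'$ costs $O(\log m/\sqrt m)$. Changing each
$t_i$ to $t'_i=c'_i/I_i$ changes the maximum by exactly $t'_J-t_J$, unless
$\gap(\sqrt mG)=O(\log m)$. This exceptional event has probability
$O(\log m/\sqrt m)$, and on it the discrepancy is $O(\log m)$. \qed

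\section{Proofs regarding asymptotic optimality}\label{app:C}

Throughout this appendix (I) holds, and $\theta_i=1/(I_i\zeta_i)$.

\subsection{Some important lemmas}
The first lemma is a form of the one-sided stopping problem of \cite{L77}. We
include a proof for completeness.

\begin{lemma}\label{lem:one}
Let $V_i(y)=\inf_T\E[T+\theta_ie^{y-Z^i_T}]$, the infimum being over finite
stopping times $T\ge0$. Then $V_i$ is non-negative, non-decreasing and
continuous, and
\[
\liminf_{y\to\infty}\,(V_i(y)-y/I_i)\ge(\kappa_i+1)/I_i .
\]
\end{lemma}
\begin{proof}
We omit $i$. As a function of $e^y$, $V$ is an infimum of affine functions with
non-negative coefficients. This gives the first three properties, and shows that
$e^{-y}V(y)\le\theta$ is non-increasing. We have $V(y)=\theta e^y$ when
$\theta e^y\le1$, and $V(y)\le C(1+y)$ for $y\ge0$ by stopping when $Z_n\ge y$.
Hence $\{y:V(y)=\theta e^y\}=(-\infty,y^*]$ for a finite $y^*$.

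For $y>y^*$ the infimum may be restricted to $T\ge1$, and conditioning on $X_1$
gives $V(y)\ge1+\E[V(y-Z_1)]$. So $n+V(y-Z_n)$, stopped at
$\sigma=\inf\{n:Z_n\ge y-y^*\}$, is a non-negative supermartingale. By Fatou's
lemma, Wald's equation and the renewal theorem, as $y\to\infty$,
\[
V(y)\ge\E[\sigma+\theta e^{y-Z_\sigma}]=\frac{y-y^*+\kappa+e^{y^*}}{I}+o(1).
\]
It remains to note that $e^{y^*}-y^*\ge1$.
\end{proof}

\begin{lemma}\label{lem:multi}
As $m\to\infty$, uniformly in $c$ and in finite stopping times $T\ge1$,
\[
\E\Bigl[T+\sum_i\theta_ie^{c_i-Z^i_T}\Bigr]\ge\Phi(c)+\sum_i\frac{\pi_i(c)}{I_i}-o(1).
\]
\end{lemma}
\begin{proof}
Fix a large $h$ and let $\sigma=\tau(c-h)$. On $\{T<\sigma\}$, the variable $Y$ of
Lemma \ref{lem:rec} exceeds $h$, and the penalty $\sum_i\theta_ie^{c_i-Z^i_T}$ is at
least $e^Y\min_i\theta_i$. If we continue to $T[c]$ on this event, the extra time
and the new penalty have conditional expectation at most
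$C(1+Y)+\sum_i\theta_i$. This is smaller once $h$ exceeds a constant. Since
$T[c]\ge\sigma$, we may assume that $T\ge\sigma$.

Let $\iota$ be the index $J(S_\sigma)$ for the thresholds $c-h$, and let
$O=Z^\iota_\sigma-(c_\iota-h)$. Keep only the penalty with index $\iota$ and
condition on $\cF_\sigma$. The left side of the lemma is then at least
$\E[\sigma]+\E[V_\iota(h-O)]$, which does not involve $T$. The function
$x\mapsto V_i(h-x)$ is bounded and continuous on $[0,\infty)$. By \eqref{joint} and
Proposition \ref{prop:cross}(ii)--(iii), the lower bound equals
\[
\Phi(c)+\sum_i\pi_i(c)\bigl(\E[V_i(h-O_i)]-h/I_i\bigr)+o(1).
\]
By Lemma \ref{lem:one}, $V_i(y)-y/I_i$ is bounded below on $\bR$. Since
$\E[O_i]=\kappa_i$, Fatou's lemma gives
$\liminf_{h\to\infty}(\E[V_i(h-O_i)]-h/I_i)\ge1/I_i$. Let $m\to\infty$ and then
$h\to\infty$.
\end{proof}

When the hypotheses are composite, several distributions share one correct
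decision. To divide the error budgets among them, we attach to a test $(T,D)$ a
maximum likelihood estimator $\hat\P\in\cP$ at time $T$, with ties broken in a
fixed order. The events
\[
\Gamma_\P=\{D=a(\P),\ \hat\P=\P\}\in\cF_T,\qquad \P\in\cP,
\]
are disjoint.

\begin{lemma}\label{lem:mle}
Suppose that \eqref{rate} holds and $c=b+O(1)$. Uniformly over
$(T,D)\in\cC(\epsilon)$, we have $\P(\Gamma_\P^c)\to0$ and
$\E[T[c]-T;\Gamma_\P^c]\to0$.
\end{lemma}
\begin{proof}
Let $m=\max_ib_i/I_i$. By \eqref{rec2} with $x=m$, it suffices to show that
$\P(\Gamma_\P^c)=o(1/m)$. First, $\P(D\ne a(\P))\le C\emax=o(1/m)$ by \eqref{rate}.
Next, let $n=\lfloor\sqrt m\rfloor$ and choose $i$ with $b_i=I_im$. A change of
measure on $\cF_n$, Chebyshev's inequality and \eqref{basic} give
\[
\P(D=a(\P),\,T\le n)\le\P(Z^i_n>b_i/2)+e^{b_i/2}\Q_i(D=a(\P))
\le Cn/m^2+e^{-b_i/2}.
\]
Finally, by (H),
\[
\P(T>n,\ \hat\P\ne\P)\le\sum_{\Q\ne\P}\sum_{k>n}\P(Z_k(\P,\Q)\le0)\le C\omega^n .
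\]
The last two bounds are also $o(1/m)$.
\end{proof}

\subsection{Proof of Theorems \ref{th:value} and \ref{th:region}}
Let $\Upsilon_\P$ be the right side of \eqref{value} without the $o(1)$ term. We
first prove Theorem \ref{th:region} with $\Upsilon_\P$ in place of $N_\P$.

For $1/(1+|\log\emax|)\le\eta\le1$ we have $|c^\eta_i-b_i|\le C+|\log\eta|=O(\log m)$,
where $m=\max_ib_i/I_i$. Also
$0\le\pi_i\log(\pi_i\zeta_i+\eta)-\pi_i\log(\pi_i\zeta_i)\le\eta/\zeta_i$. By
Proposition \ref{prop:cross}(iii), uniformly in such $\eta$ and in $w\in\cW$,
\begin{equation}\label{key}
\Phi_\P(c^\eta)=\Upsilon_\P+R_\P(w^\eta)+O(\eta)+o(1).
\end{equation}

\emph{Upper bound.}
By Proposition \ref{prop:cross}(i) and (iii), the left side of \eqref{adm} is
$\pi_{\P\Q}\zeta_{\P\Q}+o(1)$. Hence each fixed $\eta=1/k$ is eventually admissible,
and $\hat\eta\to0$, uniformly in $w$. By Proposition \ref{prop:cross}(ii),
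\eqref{key} and the inequality $w^\eta\ge(1-\eta)w$,
\begin{equation}\label{upper}
\E_\P[\hat T_w]\le\E_\P[\tau_\P(c^{\hat\eta})]\le\Upsilon_\P+R_\P(w)+o(1).
\end{equation}
This step uses only $\emax\to0$.

\emph{Lower bound.}
Given $(T,D)\in\cC(\epsilon)$, put $w_{\P\Q}=e^{b_{\P\Q}}\Q(\Gamma_\P)$. These
numbers are at most $1$ by \eqref{basic}. Since the events $\Gamma_\P$ are disjoint,
\[
\sum_{\P\in\Alt(\Q)}\ell_j(\Q,a(\P))\,\Q(\Gamma_\P)\le\E_\Q[\ell_j(\Q,D)]\le\epsilon_j ,
\]
so $w\in\cW$. Fix $\eta\in(0,1/2]$ and let $c=c^\eta$ be the thresholds \eqref{thr}
for this $w$. Fix $\P$, and let $T'$ equal $T$ on $\Gamma_\P$ and $T[c]$ on
$\Gamma_\P^c$. By Lemma \ref{lem:mle}, $\E[T']=\E[T]+o(1)$. By \eqref{wald},
\begin{align*}
\E[\theta_ie^{c_i-Z^i_{T'}}]
&\le\theta_ie^{c_i}\Q_i(\Gamma_\P)+\theta_i\P(\Gamma_\P^c)\\
&=\frac{\pi_i\zeta_i+\eta}{I_i\zeta_i}\cdot\frac{w_i}{w_i^\eta}+o(1)
\le\frac{\pi_i}{I_i}+C\eta+o(1).
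\end{align*}
Apply Lemma \ref{lem:multi} to $T'$, and use $\pi_i(c)=\pi_i+o(1)$ and \eqref{key}.
The terms $\pi_i/I_i$ cancel, leaving
\[
\E_\P[T]\ge\Upsilon_\P+R_\P(w^\eta)-C\eta-o(1)\qquad\text{for all }\P.
\]
For fixed $\eta$, the $o(1)$ term is uniform over the tests. We may therefore let
$\eta\to0$ slowly enough, at a rate that does not depend on the test. This proves
the lower bound, with the allocation $w^\eta$.

\emph{Identification of $N_\P$.}
Since $R_\P\ge0$, the lower bound gives $N_\P\ge\Upsilon_\P-o(1)$. The array that
equals $1$ on the pairs $(\P,\Q)$ for this one $\P$, and $0$ elsewhere, is an
allocation by the definition of $b$. It has $R_\P=0$, so \eqref{upper} and Theorem
\ref{th:error} give $N_\P\le\Upsilon_\P+o(1)$. Both theorems follow. \qed

\subsection{Proof of Theorem \ref{th:CF}}
Fix $\Q$. The number of $\P$ with $\ell_j(\Q,\cA(\P))=1$ is at most $n_\cG$,
$|\cH_0|$, $n_\cG$ and $n_\cH$ for $j=1,2,3,4$, respectively. Each of them
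contributes $e^{-c^*_{\P\Q}}\le e^{-h_j}$ to \eqref{alloc}. Since also $c^*\ge b$, we
have $w^*\in\cW$.

We saw in Appendix \ref{app:bounded} that $T^*\le\tau_\P(c^*)$. On the event
$\Gamma_\P$ of the test $\chi^*$, the largest likelihood at time $T^*$ is that of
$\P$. The conditions for declaring $\cA(\P)$ then imply
$Z_{T^*}(\P,\Q)\ge c^*_{\P\Q}$ for all $\Q\in\Alt(\P)$. So $T^*=\tau_\P(c^*)$ on
$\Gamma_\P$. By Lemma \ref{lem:mle} and Proposition \ref{prop:cross},
\begin{equation}\label{exact}
\E_\P[T^*]=\E_\P[\tau_\P(c^*)]+o(1)
=\Phi_\P(b)+\sum_\Q\frac{\pi_{\P\Q}}{I_{\P\Q}}(c^*_{\P\Q}-b_{\P\Q})+o(1).
\end{equation}
Subtracting \eqref{value} gives the formula. The sum that appears in it is at
least $\min_\Q|\log\zeta_{\P\Q}|/I_{\P\Q}>0$, so the last claim follows from Theorem
\ref{th:region}(i). \qed

\subsection{Proof of Remark \ref{rem:sharp}}
Let $\cP=\{\P,\Q\}$ consist of two iid Gaussian laws with unit variance and
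different means. The constraints are $\Q(D=a(\P))\le\alpha$ and
$\P(D=a(\Q))\le\beta$, where $\alpha,\beta\to0$. Take $\hat\chi_w$ with $w\equiv1$ at
the levels $(\alpha,\beta/2)$, and let $c$ be its thresholds. Let $B$ be the event
that $Z_1(\P,\Q)$ is below its $\beta/2$-quantile under $\P$. Modify the test on $B$
so that it stops at time $1$ and declares $a(\Q)$. The modified test has levels
$(\alpha,\beta)$.

For small $\beta$ we have $Z_1(\P,\Q)\le0$ on $B$, so Wald's equation gives
$\E_\P[\tau_\P(c)-1;B]\ge\beta c_{\P\Q}/(2I_{\P\Q})$. Here
$c_{\P\Q}\sim|\log\alpha|$, and $\Upsilon_\P$ does not depend on $\beta$. By
\eqref{upper},
\[
N_\P\le\Upsilon_\P-(1+o(1))\frac{\beta|\log\alpha|}{2I_{\P\Q}}+o(1).
\]
Thus \eqref{value} for $\P$ forces $\beta|\log\alpha|\to0$. By symmetry,
\eqref{value} for $\Q$ forces $\alpha|\log\beta|\to0$. \qed

\section{Proofs regarding the Gaussian models}\label{app:D}

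An alternative whose ratio $b_{\P\Q}/I_{\P\Q}$ stays below a fixed fraction of $m$
has $u_\Q\le-\sqrt m/C$. By the Gaussian tail bound, it has $\pi_{\P\Q}\to0$, and
removing it changes \eqref{value} by $o(1)$. We use this in both proofs.

\subsection{Proof of Corollary \ref{cor:anom}}
(i) Let $\lambda=\rho/(1+(K-1)\rho)$, so that $s=1/(1-\lambda)$. The inverse
covariance matrix has diagonal entries $(1-\lambda)/(1-\rho)$ and off-diagonal
entries $-\lambda/(1-\rho)$. If $\Q$ has $j$ signals, then $b_{\P_0\Q}=|\log\beta|$
and
\[
I_{\P_0\Q}=\frac{\mu^2(j-\lambda j^2)}{2(1-\rho)} .
\]
Since $\rho<1/2$ means $\lambda(K+1)<1$, the minimum is attained only at $j=1$,
where it equals $I$. So only the $K$ alternatives with one signal matter. By
symmetry, each has $\pi_{\P_0\Q}\to1/K$.

Their log-likelihood ratio increments are $N(I,2I)$ with common correlation
$1-s$. Hence $H=0$ and $|v_\Q|^2=2/I$. The maximum of $K$ standard Gaussian
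variables with common correlation $1-s$ has mean $\sqrt s\,m_1$ and second moment
$1+s(m_2-1)$. This follows by writing the vector as its average plus an
independent residual. Substitute these values in \eqref{Phi} and \eqref{value}.

(ii) Now all $b_{\P\Q}$ are equal, and
$I_{\P\Q}=I\,|\cA(\P)\triangle\cA(\Q)|$. Only the $K$ neighbours of $\P$, which
differ from it in one source, matter. The calculation in (i) applies to them with
$s=1$.

Let $\Q$ have $j$ signals. Its $K-j$ neighbours with $j+1$ signals share one
budget, and its $j$ neighbours with $j-1$ signals share another. So \eqref{alloc}
forces $\sum_\P w_{\P\Q}\le1$ over each of the two groups. By Jensen's inequality,
the average of $\log(1/w_{\P\Q})$ over a group is at least the logarithm of its
size. A distribution with $k$ signals has $k$ neighbours with $k-1$ signals and
$K-k$ neighbours with $k+1$ signals. Hence the average of $R_\P(w)$ over the
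distributions with $k$ signals is at least $r_k-o(1)$. Equal shares within each
group, with $w=0$ on the other pairs, form an allocation that gives each of them
the value $r_k+o(1)$ once those other pairs are deleted. Apply Theorem
\ref{th:region} and Remark \ref{rem:delete}.

(iii) The array $b$ and the two groups are the same in the familywise class, so
the proof of (ii) is unchanged. The Intersection rule belongs to this class
\cite[Theorem 3.2(ii)]{CF}. It stops no later than $\tau_\P(b+\log K)$, and exactly
then when it declares $\cA(\P)$. So the argument for \eqref{exact} applies with
$b+\log K$ in place of $c^*$. The regret is therefore
$I^{-1}(\log K-\log(\zeta/K))+o(1)$. \qed

\subsection{Proof of Corollary \ref{cor:dep}}
Counting signs, there are $K!/(k!\,(K-2k)!)$ laws $\P$ with $k$ dependent pairs.
For each of them $I_{\P_0\P}=kI_0$ and $I_{\P\P_0}=-\frac k2\log(1-\rho^2)$.

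(i) Under $\P_0$, only the $K(K-1)$ alternatives with one dependent pair matter.
Permutations and sign changes of the coordinates preserve $\P_0$ and act
transitively on these alternatives. So each has $\pi_{\P_0\Q}\to1/(K(K-1))$. Since
$|\cH_0|=1$, we have $w^*_{\P_0\Q}=1$ for all $\Q$, and $R_{\P_0}(w^*)=0$. Apply
Theorems \ref{th:CF} and \ref{th:region}(i).

(ii) In this regime $\pi_{\P\P_0}\to1$ for each $\P\ne\P_0$. The false alarm
constraint is $\sum_{\P\ne\P_0}w_{\P\P_0}\le1$, and the equation for $r$ reads
$\sum_{\P\ne\P_0}\exp(-rI_{\P\P_0})=1$. Suppose that all regrets are at most $r'$
along a subsequence. Theorem \ref{th:region}(ii) then gives
$\liminf w_{\P\P_0}\ge\exp(-r'I_{\P\P_0})$, so $r'\ge r$. Conversely, take
$w_{\P\P_0}=\exp(-rI_{\P\P_0})$, $w_{\P_0\Q}=1$, and $w=0$ on the other pairs. This
is an allocation. By Theorem \ref{th:region}(i) and Remark \ref{rem:delete}, it
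yields a test whose maximal regret is at most $r+o(1)$. \qed

\end{document}
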